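# Small but unwieldy, by bounded degree and large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii proved that for every $s$ there is a subgraph-closed class with only exponentially many unlabeled graphs of each order, but with no universal graphs of size $n^s$. We give a self-contained proof of about one page, using only elementary counting. The proof also yields classes of bounded degree. A small refinement shows that such a class of maximum degree $\Delta$ can require universal graphs with $\Omega(n^{\Delta/2})$ vertices, which is optimal.

## 1. Introduction

Graphs are simple, $[n]=\{1,\dots,n\}$, and $\log$ is to base 2. A class of finite graphs is *monotone* if it is closed under taking subgraphs. A monotone class is *tiny* if, for some constant $\gamma$ and every $k$, it has at most $\gamma^k$ graphs on $k$ vertices up to isomorphism.

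A *host* for a set of graphs is a graph that contains a copy of each of them as an induced subgraph. A class has *universal graphs of size $u(n)$* if, for every $n$, its $n$-vertex members have a host with at most $u(n)$ vertices. Adjacency labeling schemes with $f(n)$-bit labels are equivalent to universal graphs of size $2^{f(n)}$: the labels are the vertices of the host [9].

We prove the main theorem of Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii.

**Theorem 1** ([2, Theorem 1.1]). *For every positive integer $s$ there is a tiny monotone class with no universal graphs of size $n^s$. Equivalently, the class has no adjacency labeling scheme of size $s\log n$.*

### Previous work

Theorem 1 is best possible in the sense that every tiny monotone class has $O(\log n)$-bit labels [3]. For hereditary classes that are *small*, meaning that they have at most $n!\,c^n$ graphs on $[n]$, the best known upper bound is $O(\log^2 n)$ [11].

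To my knowledge, the only earlier proof of Theorem 1 is the original one. It adapts the counting argument with which Hatami and Hatami [8] refuted the Implicit Graph Conjecture. For infinitely many $n$, one selects polynomially many $n$-vertex graphs with no small host, and then takes all their subgraphs.

The difficulty is to make the resulting class tiny. In [2] the selected graphs are sparse Erdős–Rényi graphs, and the argument needs:

- an auxiliary tiny class, whose large $k$-vertex graphs have at most $k-1+k/\ln k$ edges;
- a first-moment estimate placing all subgraphs of $G(n,d/n)$ with at most $\ln^2 n$ vertices in that class;
- a separate probabilistic estimate for the number of larger subgraphs;
- a transfer from $G(n,p)$ to $G(n,m)$;
- a sequence of orders with tower-like growth, so that different orders do not interfere.

### What is new

We keep the Hatami–Hatami count and remove all five of these ingredients. Instead we select graphs of bounded degree and logarithmic girth, for which tinyness is automatic. A connected $k$-vertex subgraph of such an $n$-vertex graph is either a tree or has $k=\Omega(\log n)$. In the second case, $O(k)$ bits suffice to name one of its vertices among all the selected graphs, and $O(k)$ more bits describe the rest.

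Section 2 is the complete proof and relies on no outside result. Section 3, which is not needed for Theorem 1, proves the following strengthening.

**Theorem 2.** *For every integer $\Delta\ge3$ there are $\varepsilon>0$ and a tiny monotone class of maximum degree at most $\Delta$ such that, for all large $n$, every host for its $n$-vertex members has more than $\varepsilon n^{\Delta/2}$ vertices.*

This is optimal up to the value of $\varepsilon$. Alon and Nenadov [1] proved that the class of *all* graphs of maximum degree at most $\Delta$ has universal graphs of size $O(n^{\Delta/2})$.

### Sources of the ideas

The overall plan, including the separate treatment of small and large subgraphs, comes from [2], and Lemma B is the argument of [8]. Encoding a connected subgraph by exploring it is standard; compare the smallness of the class of finite subgraphs of a Cayley graph [4]. Adding edges between distant vertices goes back to Erdős and Sachs [6]. Linial and Simkin [10] used such a process to count regular graphs of large girth, and Lemma C is a much easier count that does not ask for regularity.

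Graphs of bounded degree and logarithmic girth also appear in the first construction of a small class of unbounded twin-width [5]. There, smallness is obtained by embedding the graphs in a group through Osajda's theorem. Lemma A shows that no embedding is needed.

## 2. Proof of Theorem 1

**Lemma A (tinyness).** *Let $X$ be a possibly infinite graph of maximum degree at most $\Delta$. Suppose there is a constant $b$ such that, for every $k$, at most $b^k$ vertices of $X$ lie on cycles of length at most $k$. Then the graphs isomorphic to finite subgraphs of $X$ form a tiny monotone class.*

*Proof.* The class is clearly monotone. We first count the connected $k$-vertex subgraphs $H$ of $X$ up to isomorphism.

There are at most $4^k$ trees on $k$ vertices. Indeed, a rooted tree is determined by the sequence of $2(k-1)$ down and up steps in a depth-first tour.

If $H$ is not a tree, it has a vertex $v$ on a cycle of length at most $k$. There are at most $b^k$ possibilities for $v$. Fix, once and for all, an ordering of the edges at each vertex of $X$. Explore $H$ by breadth-first search from $v$ using these orderings. At each vertex, write down $\Delta$ bits saying which of its edges in $X$ belong to $H$. Given $v$ and these $\Delta k$ bits, we can replay the search in $X$ and recover $H$.

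So there are at most $4^k+b^k2^{\Delta k}\le c^k$ connected $k$-vertex graphs in the class, where $c=4+2^\Delta b$.

An arbitrary $k$-vertex member is specified by the sequence $k_1,\dots,k_r$ of the orders of its components, followed by the components themselves. There are $2^{k-1}$ sequences of positive integers with sum $k$. Each allows at most $c^{k_1}\cdots c^{k_r}=c^k$ choices of components. The total is at most $(2c)^k$. ∎

**Lemma B (few graphs with no small host).** *Let $n,N\ge1$ be integers, and let $\mathcal G$ be a set of at least $2N^n$ graphs on the vertex set $[n]$. Then some set of at most $N^2$ members of $\mathcal G$ has no host with at most $N$ vertices.*

*Proof.* Put $K=N^2$. There are at least $2^KN^{nK}$ sequences of $K$ members of $\mathcal G$. If a sequence has a host with at most $N$ vertices, then by adding isolated vertices it has a host on $[N]$. The sequence is determined by this host together with the $K$ embeddings $[n]\to[N]$. So at most $2^{\binom N2}N^{nK}<2^KN^{nK}$ sequences have such a host. ∎

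**Lemma C (many graphs of large girth).** *Let $s\ge1$, $\Delta=4(s+1)$ and $g\ge\Delta$ be integers, and put $n=\Delta^g$. At least $2n^{sn}$ graphs on $[n]$ have maximum degree at most $\Delta$ and no cycle of length at most $g$.*

*Proof.* Start from the edgeless graph on $[n]$ and add $m=(s+1)n=\Delta n/4$ edges, one at a time. At each step, choose a vertex $u$ of degree less than $\Delta$. Then choose a vertex $v$ of degree less than $\Delta$ at distance at least $g$ (possibly infinite) from $u$, and add the edge $uv$. This creates no degree above $\Delta$ and no cycle of length at most $g$.

The degree sum never exceeds $2m=\Delta n/2$, so at least $n/2$ vertices always have degree less than $\Delta$. At most $1+\Delta+\dots+\Delta^{g-1}\le n/4$ vertices are at distance less than $g$ from $u$. Hence each step offers at least $n/2$ choices for $u$, and then at least $n/4$ choices for $v$.

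A given graph arises from at most $2^m m!\le(2m)^m$ sequences of choices. So the number of graphs obtained is at least
$$
\left(\frac{n^2/8}{2m}\right)^{m}=\left(\frac{n}{4\Delta}\right)^{(s+1)n}\ge(2n^s)^n\ge 2n^{sn},
$$
where we used $n\ge\Delta^{2(s+1)}\ge2(4\Delta)^{s+1}$. ∎

**Proof of Theorem 1.** Let $\Delta=4(s+1)$ and $b=\Delta^{2s+1}$. For each $g\ge\Delta$, put $n=\Delta^g$ and apply Lemma B, with $N=n^s$, to the graphs given by Lemma C. We obtain a set $\mathcal M_g$ of at most $n^{2s}$ graphs on $n$ vertices that has no host with at most $n^s$ vertices. These graphs have maximum degree at most $\Delta$ and no cycle of length at most $g$. Together they have at most $n^{2s+1}=b^g$ vertices.

Let $X$ be the disjoint union of all the graphs in all the sets $\mathcal M_g$. A cycle of length at most $k$ in $X$ lies in a member of some $\mathcal M_g$ with $g<k$. Thus at most $\sum_{g<k}b^g\le b^k$ vertices lie on such cycles.

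By Lemma A, the finite subgraphs of $X$ form a tiny monotone class. This class contains every $\mathcal M_g$, so it has no universal graphs of size $n^s$. ∎

As in [2], the bound $n^s$ fails for infinitely many $n$. The growth constant is explicit: $\gamma=8+2^{\Delta+1}\Delta^{2s+1}=2^{O(s\log(s+1))}$.

## 3. Two further consequences

### The optimal bound for each maximum degree

To prove Theorem 2, we run the process of Lemma C until almost every vertex has degree $\Delta$.

**Proof of Theorem 2.** Fix $\Delta\ge3$, let $n$ be large, and put
$$
g=\left\lfloor\tfrac12\log_\Delta n\right\rfloor,\qquad M=\lfloor\Delta n/2\rfloor,\qquad r=\lceil\Delta\sqrt n\,\rceil,\qquad m=M-r.
$$
Run the process from the proof of Lemma C for $m$ steps, with these values of $\Delta$ and $g$.

Suppose $i<m$ edges are present. At least $n-2i/\Delta\ge2(M-i)/\Delta$ vertices have degree less than $\Delta$. At most $\Delta^g\le\sqrt n\le(M-i)/\Delta$ vertices are at distance less than $g$ from any given vertex. So there are at least $2(M-i)/\Delta$ choices for $u$, and then at least $(M-i)/\Delta$ choices for $v$. The number of graphs obtained is therefore at least
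$$
\frac1{2^m m!}\prod_{i=0}^{m-1}\frac{2(M-i)^2}{\Delta^2}
=\frac{(M!/r!)^2}{m!\,\Delta^{2m}}
\ge\frac{M!}{(r!)^2\Delta^{2M}}
\ge\frac{n^{\Delta n/2}}{\sqrt n\,(r!)^2\,(e\Delta^2)^{\Delta n/2}}.
$$
The last step uses $M!\ge(M/e)^M$, $M\ge n$ and $(\Delta n-1)/2\le M\le\Delta n/2$.

Since $r=O(\sqrt n)$, we have $2\sqrt n\,(r!)^2\le2^n$ for large $n$. The count is then at least $2(\varepsilon n^{\Delta/2})^n$, where $\varepsilon=\frac12(e\Delta^2)^{-\Delta/2}$. Lemma B with $N=\lfloor\varepsilon n^{\Delta/2}\rfloor$ selects a set of at most $n^\Delta$ of these graphs that has no host with at most $\varepsilon n^{\Delta/2}$ vertices.

Let $X$ be the disjoint union of the selected graphs over all large $n$. If a selected $n$-vertex graph has a cycle of length at most $k$, then $\lfloor\frac12\log_\Delta n\rfloor<k$, so $n<\Delta^{2k}$. Hence at most
$$
\sum_{n<\Delta^{2k}}n^{\Delta+1}\le\Delta^{2(\Delta+2)k}
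$$
vertices of $X$ lie on such cycles. By Lemma A, the finite subgraphs of $X$ form the required class. ∎

In particular, a tiny monotone class of subcubic graphs can require labels of $\frac32\log n-O(1)$ bits.

### Countable families and twin-width

Lemmas A and C also give a short proof of [2, Theorem 1.2].

**Corollary 3.** *Let $s$ be a positive integer. Let $\mathcal C_1,\mathcal C_2,\dots$ be graph classes, each having at most $n^{sn}$ graphs on $[n]$ for all sufficiently large $n$. Then some tiny monotone class is contained in none of them.*

*Proof.* Let $\Delta=4(s+1)$. By Lemma C, we can choose integers $g_1<g_2<\cdots$ and graphs $G_i\notin\mathcal C_i$ such that $G_i$ has $\Delta^{g_i}$ vertices, maximum degree at most $\Delta$, and no cycle of length at most $g_i$. Apply Lemma A to their disjoint union, with $b=\Delta$. ∎

For each $i$ there is a constant $c_i$ such that at most $n!\,c_i^n$ graphs on $[n]$ have twin-width at most $i$ [4]. Corollary 3 with $s=2$ therefore gives a tiny monotone class of unbounded twin-width. This recovers the refutation of the Small conjecture in [2, 5], without random graphs or the small cancellation theory of [7].

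## References

1. N. Alon and R. Nenadov. Optimal induced universal graphs for bounded-degree graphs. arXiv:1607.03234.
2. É. Bonnet, J. Duron, J. Sylvester, V. Zamaraev and M. Zhukovskii. Small but unwieldy: a lower bound on adjacency labels for small classes. *SIAM J. Comput.* 53(5) (2024), 1578–1601. arXiv:2307.11225.
3. É. Bonnet, J. Duron, J. Sylvester, V. Zamaraev and M. Zhukovskii. Tight bounds on adjacency labels for monotone graph classes. *ICALP 2024*. arXiv:2310.20522.
4. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé and R. Watrigant. Twin-width II: small classes. *Combinatorial Theory* (2022). arXiv:2006.09877.
5. É. Bonnet, C. Geniet, R. Tessera and S. Thomassé. Twin-width VII: groups. arXiv:2204.12330.
6. P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 12 (1963).
7. D. Osajda. Small cancellation labellings of some infinite graphs and applications. *Acta Math.* 225 (2020).
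8. H. Hatami and P. Hatami. The implicit graph conjecture is false. *FOCS 2022*.
9. S. Kannan, M. Naor and S. Rudich. Implicit representation of graphs. *SIAM J. Discrete Math.* 5 (1992), 596–603.
10. N. Linial and M. Simkin. A randomized construction of high girth regular graphs. *Random Structures & Algorithms* 58 (2021).
11. J. Sylvester, V. Zamaraev and M. Zhukovskii. Small classes have linear neighbourhood complexity. arXiv:2611.15299.
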